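\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the uniform resolvent estimates for the discrete
Schr\"odinger operator in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short, elementary proof of Taira's uniform resolvent
estimates for the discrete Laplacian on $\Z^3$, including both endpoint
exponents. We reduce them to a one-dimensional oscillatory integral in time,
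whose phase is controlled by a polynomial of degree four.
\end{abstract}

\section{Introduction}

Let $H_0$ be the discrete Laplacian on $\Z^3$ and let $R_0(z)$ be its resolvent:
\begin{align*}
H_0u(x)=\sum_{|x-y|=1}(u(x)-u(y)),\qquad R_0(z)=(H_0-z)^{-1}.
\end{align*}
The operator $H_0$ is the Fourier multiplier with symbol
\begin{align*}
h_0(\xi)=6-2\sum_{j=1}^3\cos 2\pi\xi_j,\qquad \xi\in\R^3/\Z^3.
\end{align*}
The critical values $0,4,8,12$ of $h_0$ are called the thresholds, and the
level sets of $h_0$ are called the Fermi surfaces. We write $l^p=l^p(\Z^3)$
and denote the conjugate exponent of $p$ by $p'$.

For the continuous Laplacian, Kenig, Ruiz and Sogge \cite{KRS} showed that
$(-\Delta-z)^{-1}$ maps $L^{6/5}(\R^3)$ to $L^6(\R^3)$ with a bound independent
of $z$. On the lattice, the difficulty is that the curvature of the Fermi
surfaces may vanish. Korotyaev and M\o ller \cite{KM} obtained uniform bounds
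for $R_0(z)$ from $l^p$ to $l^{p'}$ when $p<\frac{12}{11}$. Taira \cite{Ta}
extended the range to $p\leq\frac65$, and to $p\leq\frac54$ away from the
thresholds. For dimensions $d\geq4$, see \cite{TT} and \cite{Ch}.

The proof in \cite{Ta} classifies the degenerate points of the Fermi surfaces
and computes their Newton polyhedra. The theorem of Ikromov and M\"uller
\cite{IM} then gives the Fourier decay of the surface measure, and complex
interpolation as in \cite{Cu} turns this into resolvent bounds. The critical
points of $h_0$ are treated separately, by the endpoint Strichartz estimate of
Keel and Tao \cite{KT}. Cuenin and Schippa \cite{CS} later simplified the proof
of the Fourier decay, using normal forms for folds and cusps and the curvature
computations of Erd\H{o}s and Salmhofer \cite{ES}. Their resolvent estimate
excludes the thresholds and the energy $6$, which is the energy responsible for
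the exponent $\frac54$.

The purpose of this note is to prove the whole of Taira's theorem without any of
these tools.

\begin{thm}[{\cite[Theorem 1.1]{Ta}}]\label{main}
$(i)$ Let $1\leq p\leq\frac54$, $1\leq r\leq\frac{10}{3}$ and $\e>0$, and let
$D_\e$ be the set of $z\in\C$ with $|z-4k|\geq\e$ for $k=0,1,2,3$. There is
$C>0$ such that
\begin{align}\label{mainest}
\|R_0(z)\|_{B(l^p,l^{p'})}\leq C,\qquad
\|W_1R_0(z)W_2\|_{B(l^2)}\leq C\|W_1\|_{l^r}\|W_2\|_{l^r}
\end{align}
for all $z\in D_\e\setminus\R$ and $W_1,W_2\in l^r$.

\noindent$(ii)$ If $1\leq p\leq\frac65$ and $1\leq r\leq3$, then
\eqref{mainest} holds uniformly for all $z\in\C\setminus\R$.
\end{thm}

We write the resolvent as a time integral of the propagator, whose kernel is a
product of three Bessel functions. Part $(ii)$ follows by taking absolute values
in this integral. For part $(i)$ we integrate by parts once, and we must show
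that the derivative of the phase is rarely small. This derivative is a signed
sum of square roots. Multiplying it by three of its conjugates gives a
polynomial $Q$ of degree at most four, and $Q(1)$ vanishes only at thresholds.
This observation (Lemma \ref{quartic}) replaces the geometry of the Fermi
surfaces.

\begin{rem}
The Bessel representation and the splitting of the time integral were used for
this problem in \cite{KM}. Products of one-dimensional oscillatory integrals
also appear in \cite{Ch}, and in \cite{YZ} for the lattice wave equation. In
these works the factors are estimated in absolute value and combined by
H\"older's inequality. The new step here is the use of the oscillation of the
product, in Sections \ref{secphase} and \ref{secproof}. The other ingredients
are known in substance, and we credit them where they occur.
\end{rem}

\begin{rem}
We quote only the standard formulas for Bessel functions \cite{W} and Landau's
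bound \cite{L}, which are stated where they are used. Our constants are
uniform in the energy from the start, so no partition of unity is needed. We do
not recover the finer Fourier decay, of order $\frac34$ away from the energy $6$
and the thresholds, which is proved in \cite{Ta} and \cite{CS}. It is not needed
for Theorem \ref{main}.
\end{rem}

We write $A\lesssim B$ if $A\leq CB$ with an absolute constant $C$. Any
dependence of $C$ on parameters is stated or indicated by a subscript.

\section{Preliminary, reduction to the decay of a time integral}

Set $L=\frac12H_0-3$ and $G(\zeta)=(L-\zeta)^{-1}$. Then
\begin{align*}
R_0(z)=\tfrac12G(\zeta),\qquad \zeta=\tfrac z2-3,
\end{align*}
and the thresholds become $\zeta=\pm1,\pm3$. For $\zeta=E+i\eta$ with $\eta>0$
and for $T\geq1$, we have $G(\zeta)=G_T^-(\zeta)+G_T^+(\zeta)$, where
\begin{align*}
G_T^-(\zeta)=i\int_0^Te^{it(\zeta-L)}dt,\qquad
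G_T^+(\zeta)=i\int_T^\infty e^{it(\zeta-L)}dt.
\end{align*}

\subsection{From time decay to resolvent estimates}

The next proposition is a version of the real-variable approach to endpoint
Stein--Tomas estimates, due to Bourgain \cite{B} and Bak and Seeger \cite{BS}.
See \cite{G} for its use with resolvents. The final summation is the same as in
\cite{KT}.

\begin{prop}\label{reduction}
Let $\kappa\geq\frac12$, and define $\gamma$ and $p$ by
$\gamma=\frac1{1+\kappa}$ and $\frac2p=1+\gamma$. Let $E\in\R$ and suppose that
\begin{align}\label{hyp}
\|G_T^+(E+i\eta)\|_{B(l^1,l^\infty)}\leq MT^{-\kappa}\qquad
\text{for all } T\geq1,\ \eta>0.
\end{align}
Then $\|G(E+i\eta)\|_{B(l^p,l^{p'})}\leq C$ for all $\eta>0$, where $C$ depends
only on $\kappa$ and $M$.
\end{prop}

\begin{proof}
In this proof, constants may depend on $\kappa$ and $M$. For $m\geq1$, call $f$
an $m$-atom if $|f|\leq1$ and $f$ is supported on at most $m$ points. Let $f$ be
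an $m$-atom. Using $\|G_T^-\|_{B(l^2)}\leq T$ and \eqref{hyp} with $T=m^\gamma$,
we get
\begin{align}\label{diag}
|(f,G(E+i\eta)f)|\leq Tm+MT^{-\kappa}m^2=(1+M)m^{2/p}\qquad
\text{for all }\eta>0.
\end{align}
Now fix $\zeta=E+i\eta$ and let $T\geq1$ be arbitrary. We have
$G_T^-(\zeta)=F(L)$ for a function $F$ with
$|F(\lambda)|\leq\min(T,2/|\lambda-E|)$. Hence
\begin{align*}
|F(\lambda)|^2\leq\frac{5}{(\lambda-E)^2+T^{-2}}
=5T\Im\frac1{\lambda-E-i/T}.
\end{align*}
The spectral theorem and \eqref{diag}, applied at the point $E+i/T$, give
$\|G_T^-(\zeta)f\|_{l^2}^2\lesssim Tm^{2/p}$. The same bound holds for the
adjoint of $G_T^-(\zeta)$.

Let $g$ be an $n$-atom with $n\geq m$. Taking $T=(mn^3)^{\gamma/4}$, we obtain
\begin{align*}
|(g,G(\zeta)f)|\lesssim T^{\frac12}m^{\frac1p}n^{\frac12}+T^{-\kappa}mn
=(mn)^{\frac1p}\left[\Big(\frac mn\Big)^{\frac\gamma8}
+\Big(\frac mn\Big)^{\frac{\kappa\gamma}4}\right].
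\end{align*}
If $n\leq m$, we pass to adjoints and exchange the roles of $f$ and $g$. Since
$\kappa\geq\frac12$, in both cases
\begin{align}\label{offdiag}
|(g,G(\zeta)f)|\lesssim(mn)^{\frac1p}
\min\Big(\frac mn,\frac nm\Big)^{\frac\gamma8}.
\end{align}

Finally, let $f$ be any finitely supported function. List the points of $\Z^3$
in order of decreasing $|f|$. For $j\geq0$, let $f_j$ be the restriction of $f$
to the points whose rank lies in $[2^j,2^{j+1})$, and put
$c_j=2^{j/p}\|f_j\|_{l^\infty}$. Then $f_j$ is $2^{-j/p}c_j$ times a $2^j$-atom,
and $\sum_jc_j^p\leq2\|f\|_{l^p}^p$ by monotonicity. Decompose a finitely
supported $g$ in the same way, with coefficients $d_k$. Since $p\leq2$,
\eqref{offdiag} and Young's inequality give
\begin{align*}
|(g,G(\zeta)f)|\lesssim\sum_{j,k}2^{-\gamma|j-k|/8}c_jd_k
\lesssim\Big(\sum_jc_j^2\Big)^{\frac12}\Big(\sum_kd_k^2\Big)^{\frac12}
\lesssim\|f\|_{l^p}\|g\|_{l^p}.
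\end{align*}
The proposition follows by density and duality.
\end{proof}

\subsection{The kernel of the long time part}

Let $J_n$ be the Bessel function of order $n$. The symbol of $L$ is
$-\sum_j\cos2\pi\xi_j$, and
$e^{it\cos\theta}=\sum_{n\in\Z}i^{|n|}J_{|n|}(t)e^{in\theta}$. Therefore
$e^{-itL}$ is the convolution with $\prod_{j=1}^3i^{|x_j|}J_{|x_j|}(t)$, and
$\|G_T^+(\zeta)\|_{B(l^1,l^\infty)}$ is the supremum of $|K|$ over the integers
$n_1\geq n_2\geq n_3\geq0$, where
\begin{align*}
K=\int_T^\infty e^{i\zeta t}J_{n_1}(t)J_{n_2}(t)J_{n_3}(t)\,dt.
\end{align*}
Thus \eqref{hyp} is supplied by the following theorem.

\begin{thm}\label{kernel}
Let $T\geq1$ and $\zeta=E+i\eta$ with $\eta>0$.

\noindent$(i)$ If $\dist(E,\{\pm1,\pm3\})\geq\delta>0$, then
$|K|\lesssim_\delta T^{-2/3}$.

\noindent$(ii)$ For every $E\in\R$, we have $|K|\lesssim T^{-1/2}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
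By complex conjugation we may assume $\Im z>0$. The spaces $l^p$ increase with
$p$, so it is enough to treat $(p,r)=(\frac54,\frac{10}3)$ in $(i)$ and
$(p,r)=(\frac65,3)$ in $(ii)$. In both cases $\frac1p=\frac12+\frac1r$, so the
second estimate in \eqref{mainest} follows from the first by H\"older's
inequality.

Proposition \ref{reduction} with $\kappa=\frac12$ and Theorem \ref{kernel}
$(ii)$ give the first estimate for $p=\frac65$. Next let $z\in D_\e$ and
$p=\frac54$. If $\Im z\geq\e/2$, then
$\|R_0(z)\|_{B(l^p,l^{p'})}\leq\|R_0(z)\|_{B(l^2)}\leq2/\e$. Otherwise
$E=\frac12\Re z-3$ has distance at least $\e/4$ from $\{\pm1,\pm3\}$, and we
apply Proposition \ref{reduction} with $\kappa=\frac23$ and Theorem
\ref{kernel} $(i)$.
\end{proof}

It remains to prove Theorem \ref{kernel}.

\section{Two facts on oscillatory integrals}

For an integer $n\geq0$, put $\tau_n=n+n^{1/3}+1$ and
\begin{align*}
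\psi_n(t)=\sqrt{t^2-n^2}-n\arccos\frac nt-\frac\pi4,\qquad\text{so that}\qquad
\psi_n'(t)=\sqrt{1-\frac{n^2}{t^2}}\quad(t>n).
\end{align*}
Debye's approximation to $J_n$, cut off near the turning point $t=n$, is
\begin{align*}
V_n(t)=\sqrt{\frac2\pi}\,\frac{\cos\psi_n(t)}{(t^2-n^2)^{1/4}}\quad
(t\geq\tau_n),\qquad V_n(t)=0\quad(0<t<\tau_n).
\end{align*}

\begin{lem}\label{bessel}
Uniformly in $n\geq0$, we have
\begin{align*}
|J_n(t)|+|V_n(t)|\lesssim t^{-1/3}\quad(t>0),\qquad
\int_0^\infty|J_n(t)-V_n(t)|\,dt\lesssim1.
\end{align*}
\end{lem}

This is a weak form of the classical uniform asymptotics of $J_n$. For
completeness, we prove it in Appendix \ref{appbessel}. The second fact is a form
of van der Corput's first derivative test.

\begin{lem}\label{vdc}
Let $t_0\geq0$, and let $w>0$ and $\Phi$ be smooth real functions on
$[t_0,\infty)$, with $w$ integrable. Suppose that $\Phi'/w$ takes each real
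value at most $k$ times. Then, for $\mu>0$ and $\eta>0$,
\begin{align*}
\left|\int_{t_0}^\infty e^{-\eta t}we^{i\Phi}dt\right|
\leq\frac{C_k}{\mu}+\int_{\{t>t_0\,:\,|\Phi'|<\mu w\}}w\,dt.
\end{align*}
\end{lem}

\begin{proof}
The points where $|\Phi'|=\mu w$ cut $(t_0,\infty)$ into at most $2k+1$
intervals. On those where $|\Phi'|<\mu w$ we take absolute values. On any other
interval $I$, the function $g=w/\Phi'$ satisfies $|g|\leq1/\mu$ and takes each
value at most $k$ times. Hence
\begin{align*}
\int_I|g'|\,dt=\int_\R\#\{t\in I: g(t)=s\}\,ds\leq\frac{2k}{\mu}.
\end{align*}
The integrand equals $-ie^{-\eta t}g\,(e^{i\Phi})'$, so one integration by parts
bounds its integral over $I$ by $(2k+3)/\mu$.
\end{proof}

\section{Algebra of the phase function}\label{secphase}

Fix integers $N=n_1\geq n_2\geq n_3\geq0$, signs $\sigma\in\{\pm1\}^3$, and
$E\in\R$ with $\dist(E,\{\pm1,\pm3\})\geq\delta>0$. For $t>N$, set
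\begin{align*}
a_j=\sqrt{1-\frac{n_j^2}{t^2}},\qquad
w=\prod_{j=1}^3(t^2-n_j^2)^{-\frac14}=t^{-\frac32}(a_1a_2a_3)^{-\frac12},\qquad
\Phi_\sigma=Et+\sum_{j=1}^3\sigma_j\psi_{n_j}(t).
\end{align*}
Then $0<a_1\leq a_2\leq a_3\leq1$ and
\begin{align*}
\Phi_\sigma'=E+\sigma_1a_1+\sigma_2a_2+\sigma_3a_3.
\end{align*}
In both lemmas of this section, we remove the square roots by taking a product
over signs.

\begin{lem}\label{valence}
The function $\Phi_\sigma'/w$ takes each real value at most $80$ times on
$(N,\infty)$.
\end{lem}

\begin{proof}
If $\Phi_\sigma'(t)=sw(t)$, then $t$ is a zero of
\begin{align*}
P(t)=\prod_{\nu\in\{\pm1\}^3}\big((E+\nu_1a_1+\nu_2a_2+\nu_3a_3)^4-s^4w^4\big).
\end{align*}
This is a polynomial in $a_1,a_2,a_3$ and $w^4$ which is even in each $a_j$.
Hence it is a polynomial of degree at most $16$ in $t^{-2}$ and at most $8$ in
$w^4$. It follows that $t^{32}\prod_j(t^2-n_j^2)^8P(t)$ is a polynomial in $t$
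of degree at most $80$. It is not identically zero, because
$P(t)\to\prod_\nu(E+\nu_1+\nu_2+\nu_3)^4\neq0$ as $t\to\infty$.
\end{proof}

Suppose now that $N\geq1$. We use $a=a_1\in(0,1)$ as a variable in place of $t$,
and we write $b=a_3$. With $y_j=n_j/N$, we have
\begin{align}\label{aj}
a_j^2=1-y_j^2+y_j^2a^2.
\end{align}

\begin{lem}\label{quartic}
There is a set $Z\subset[0,1]$ of at most five points, with $0\in Z$, such that
\begin{align*}
\dist(a,Z)^4\lesssim_\delta b^3|\Phi_\sigma'|\qquad\text{for all }t>N.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{aj},
\begin{align*}
Q(a)=\prod_{\nu_2,\nu_3=\pm1}(E+\sigma_1a+\nu_2a_2+\nu_3a_3)
=\big((E+\sigma_1a)^2-a_2^2-a_3^2\big)^2-4a_2^2a_3^2
\end{align*}
is a polynomial in $a$ of degree at most four. At $a=1$ we have $a_2=a_3=1$, so
\begin{align*}
|Q(1)|=|E+\sigma_1|^2\,|E+\sigma_1+2|\,|E+\sigma_1-2|\geq\delta^4.
\end{align*}
Let $Z$ consist of $0$ and, for each complex root $\alpha$ of $Q$, the point of
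$[0,1]$ nearest to $\alpha$. Put $\rho=\dist(a,Z)$, so that $\rho\leq a\leq1$.
Every root satisfies $|a-\alpha|\geq\rho$ and $|1-\alpha|\leq1+|a-\alpha|$.
Taking the product over the roots with multiplicity, we find
\begin{align*}
|Q(a)|=|Q(1)|\prod_\alpha\frac{|a-\alpha|}{|1-\alpha|}
\geq\delta^4\Big(\frac\rho2\Big)^4.
\end{align*}
One of the four factors in the definition of $Q$ is $\Phi_\sigma'$, and the
other three differ from it by at most $4b$. If $|\Phi_\sigma'|\leq b$, then
$|Q(a)|\leq(5b)^3|\Phi_\sigma'|$, and the claim follows. If $|\Phi_\sigma'|>b$,
it follows from $\rho\leq a\leq b$.
\end{proof}

\begin{rem}
The thresholds must be excluded here. For $E=1$, $n_1=n_2$, $n_3=0$ and
$\sigma=(1,-1,-1)$, the function $\Phi_\sigma'$ vanishes identically.
\end{rem}

\section{Proof of Theorem \ref{kernel}}\label{secproof}

We keep the definitions of $N$, $a_j$, $w$ and $\Phi_\sigma$, which make sense
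for every $E\in\R$. By Lemma \ref{bessel},
\begin{align*}
\int_T^\infty\Big|\prod_{j=1}^3J_{n_j}-\prod_{j=1}^3V_{n_j}\Big|\,dt
\lesssim T^{-\frac23}\sum_{j=1}^3\int_0^\infty|J_{n_j}-V_{n_j}|\,dt
\lesssim T^{-\frac23}.
\end{align*}
Put $t_0=\max(T,\tau_N)$. Expanding the three cosines in $\prod_jV_{n_j}$, we get
\begin{align}\label{expand}
|K|\lesssim T^{-\frac23}+\sum_{\sigma\in\{\pm1\}^3}|I_\sigma|,\qquad
I_\sigma=\int_{t_0}^\infty e^{-\eta t}we^{i\Phi_\sigma}dt.
\end{align}

\medskip
\noindent$(ii)$ Since $n_j\leq N\leq t_0$, we have
\begin{align}\label{trivial}
|I_\sigma|\leq\int_{t_0}^\infty w\,dt
\leq\int_{t_0}^\infty(t^2-t_0^2)^{-\frac34}dt=Ct_0^{-\frac12}.
\end{align}
As $t_0\geq T\geq1$, this proves $(ii)$.

\medskip
\noindent$(i)$ From now on, constants may depend on $\delta$. By \eqref{expand},
it suffices to show $|I_\sigma|\lesssim t_0^{-2/3}$. In view of \eqref{trivial},
we may assume $t_0\geq(4/\delta)^{6/5}$. By Lemma \ref{valence} and Lemma
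\ref{vdc} with $\mu=t_0^{2/3}$, it is then enough to prove
\begin{align}\label{goal}
\int_\Omega w\,dt\lesssim t_0^{-\frac23},\qquad\text{where}\quad
\Omega=\{t>t_0:|\Phi_\sigma'|<t_0^{2/3}w\}.
\end{align}

Let $\Lambda=\max(2,\sqrt{6/\delta})$. If $t>t_0$ and $t\geq\Lambda N$, then
$1-a_j\leq\Lambda^{-2}$ for each $j$. Hence
\begin{align*}
|\Phi_\sigma'|\geq\delta-3\Lambda^{-2}\geq\frac\delta2,\qquad
t_0^{2/3}w\leq2t_0^{2/3}t^{-3/2}\leq2t_0^{-5/6}\leq\frac\delta2,
\end{align*}
so $t\notin\Omega$. Thus $N\leq t_0<t<\Lambda N$ for every $t\in\Omega$. We may
assume that $\Omega$ is not empty. Then $N\geq1$, and $t_0$ is comparable to $N$.

We have $w\leq t^{-3/2}a^{-1}b^{-1/2}$ and $dt=t^3N^{-2}a\,da$. On $\Omega$, it
follows that
\begin{align}\label{onomega}
|\Phi_\sigma'|\lesssim N^{-\frac56}a^{-1}b^{-\frac12},\qquad
w\,dt\lesssim N^{-\frac12}b^{-\frac12}\,da.
\end{align}
Let $Z$ be the set in Lemma \ref{quartic} and let $\rho=\dist(a,Z)\leq a$. That
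lemma and \eqref{onomega} give
\begin{align*}
\rho^5\leq a\rho^4\lesssim ab^3|\Phi_\sigma'|\lesssim N^{-\frac56}b^{\frac52},
\qquad\text{that is,}\qquad \rho\,b^{-\frac12}\lesssim N^{-\frac16}
\quad\text{on }\Omega.
\end{align*}

Finally, put $b_0=\sqrt{1-y_3^2}$ and $u(a)=\sqrt{a+b_0}$. By \eqref{aj}, we
have $\max(a,b_0)\leq b\leq a+b_0$, so $\frac12u^2\leq b\leq u^2$. Therefore
$b^{-1/2}da\lesssim du$. Moreover, if $\alpha\in Z$ is a point nearest to $a$,
then on $\Omega$
\begin{align*}
|u(a)-u(\alpha)|=\frac{\rho}{u(a)+u(\alpha)}\leq\rho\,b^{-\frac12}
\lesssim N^{-\frac16}.
\end{align*}
In the variable $u$, the set $\Omega$ is thus covered by five intervals of length
$O(N^{-1/6})$. By \eqref{onomega},
\begin{align*}
\int_\Omega w\,dt\lesssim N^{-\frac12}N^{-\frac16}\lesssim t_0^{-\frac23}.
\end{align*}
This is \eqref{goal}, and the proof is complete.\qed

\appendix

\section{Proof of Lemma \ref{bessel}}\label{appbessel}

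Landau's bound \cite{L} states that $|J_n(t)|\leq t^{-1/3}$ for all $n\geq0$ and
$t>0$. Write $q=t^2-n^2$. For $t\geq\tau_n$ we have
$t^{1/3}\leq n^{1/3}+(t-n)^{1/3}\leq2(t-n)$, and hence
\begin{align}\label{qlower}
q\geq t(t-n)\geq\tfrac12t^{4/3}.
\end{align}
This gives $|V_n(t)|\lesssim t^{-1/3}$. Landau's bound also gives
$\int_n^{\tau_n}|J_n|\,dt\lesssim1$. Two ranges of $t$ remain.

\medskip
\noindent\emph{The range $0<t<n$.} In
$J_n(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(t\sin\theta-n\theta)}d\theta$, we shift
the contour to $\Im\theta=-y$ with $y=n^{-1/3}$. Since
$0\leq t(\sinh y-y)\leq ny^3=1$, we get
\begin{align*}
|J_n(t)|\leq\int_{-\pi}^\pi e^{t\cos\theta\sinh y-ny}d\theta
\lesssim e^{-(n-t)y}\int_{-\pi}^\pi e^{-ty(1-\cos\theta)}d\theta
\lesssim e^{-(n-t)y}(ty)^{-\frac12}.
\end{align*}
Hence $\int_0^n|J_n|\,dt\lesssim y^{-1}(ny)^{-1/2}=1$.

\medskip
\noindent\emph{The range $t\geq\tau_n$.} We use the Liouville--Green method
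\cite[Chapter 6]{O}. With $D=t\frac d{dt}$, Bessel's equation is
$D^2J_n+qJ_n=0$, and $D\psi_n=q^{1/2}$. Regard $v=q^{1/4}J_n$ as a function of
$\psi=\psi_n(t)$. Then
\begin{align*}
\frac{d^2v}{d\psi^2}+v=-\beta v,\qquad
\beta=q^{-\frac34}D^2(q^{-\frac14})=\tfrac54t^4q^{-3}-t^2q^{-2}.
\end{align*}
Since $0\leq\beta\leq\frac54t^4q^{-3}$, we have
\begin{align}\label{betaint}
\int_{\psi}^\infty\beta\,d\varphi
\leq\frac54\int_t^\infty\frac{s^3\,ds}{(s^2-n^2)^{5/2}}
\leq\frac54t^2q^{-\frac32}\lesssim1,
\end{align}
where the last step uses \eqref{qlower}. For fixed $n$, the classical formula
\begin{align*}
J_n(t)=\sqrt{\frac2{\pi t}}\cos\Big(t-\frac{n\pi}2-\frac\pi4\Big)+O_n(t^{-3/2})
\qquad(t\to\infty)
\end{align*}
(see \cite[\S7.21]{W}) shows that $v-\sqrt{2/\pi}\cos\psi\to0$ as $t\to\infty$.
Variation of constants therefore gives
\begin{align*}
v(\psi)=\sqrt{\frac2\pi}\cos\psi
+\int_\psi^\infty\sin(\psi-\varphi)\beta(\varphi)v(\varphi)\,d\varphi.
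\end{align*}
By Gronwall's inequality and \eqref{betaint}, $|v|\lesssim1$ uniformly in $n$.
Inserting this bound in the last integral and using \eqref{betaint} again, we
obtain
\begin{align*}
|J_n(t)-V_n(t)|\lesssim t^2q^{-\frac74}\leq t^{\frac14}(t-n)^{-\frac74}
\leq n^{\frac14}(t-n)^{-\frac74}+(t-n)^{-\frac32}.
\end{align*}
The integral of the right hand side over $t-n\geq n^{1/3}+1$ is bounded uniformly
in $n$.\qed

\end{document}
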